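\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\widehat\beta}
\newcommand{\tx}{\widetilde x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}

\title{Exact Power of Model-X Knockoffs with Dependent\\ and Non-Gaussian Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model-X knockoffs control the false discovery rate for any covariate distribution, yet exact calculations of their power in the proportional regime have relied on Gaussian covariates. We determine the joint empirical distribution of the original and knockoff coefficients of every $\ell_\gamma$-regularized least squares estimator, $\gamma\ge1$, for general covariates. The answer is given by a Gaussian model that depends on the data distribution only through second moments. Besides uniform integrability, the covariates need only satisfy a weak law of large numbers for quadratic forms, and we show that this condition is necessary if the prediction is to hold for all covariances.

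\smallskip
The covariance may be singular and may have unbounded eigenvalues, the regression function may be nonlinear, no sparsity is assumed, and the tuning parameter may depend on the data. For the Lasso we require that the spectrum of the covariance not accumulate mass at zero, without which the statement is false. Exact limits for the power and the false discovery proportion of the knockoff filter follow.
\end{abstract}

\section{Introduction}

Consider $n$ observations of a response and $p$ covariates, with $n$ and $p$ of the same order. The Model-X knockoff filter \cite{CFJL} appends to the design $X\in\R^{n\times p}$ a matrix $\widetilde X$ of artificial controls, and fits a regression on $A=[X,\widetilde X]$. We study the fit
\begin{equation}\label{eq:bridge}
\hb\in\argmin_{b\in\R^{2p}}\ \tfrac12\|Y-Ab\|^2+\lambda\|b\|_\gamma^\gamma,\qquad\gamma\ge1,
\end{equation}
which is the Lasso when $\gamma=1$. Variable $j$ is scored by $W_j=|\hb_j|-|\hb_{p+j}|$. It is selected if $W_j\ge\hat t$, where $\hat t$ is the smallest nonzero value $t$ among the $|W_j|$ for which
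\[
\widehat{\mathrm{FDP}}(t)=\frac{1+\#\{j:W_j\le-t\}}{\#\{j:W_j\ge t\}}\le q .
\]
This controls the false discovery rate at level $q$. How many true signals are found is decided by the empirical distribution of the \emph{pairs} $(\hb_j,\hb_{p+j})$.

\subsection{Power calculations for Gaussian covariates}

Weinstein, Su, Bogdan, Barber and Cand\`es \cite[Theorem 1]{WSBBC} found the limit of this distribution in the linear model when $A$ has i.i.d.\ Gaussian entries. Wang and Janson \cite{WJ} independently treated the Lasso. The proof in \cite{WSBBC} combines approximate message passing \cite{BM} with the fact that the knockoff columns can be permuted freely. That symmetry is lost once the covariates are correlated, and \cite{WSBBC} leaves the extension to future work. For correlated designs, Liu and Rigollet \cite{LR} gave conditions for the power to tend to one, assuming a distributional limit for the Lasso.

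Celentano, Montanari and Wei \cite{CMW} described the Lasso for Gaussian rows whose covariance has eigenvalues bounded away from zero and infinity. Their description applies to the whole coefficient vector, so it covers the pairs for such designs. It leaves out factor models, whose top eigenvalues diverge. It also leaves out the equicorrelated and semidefinite knockoff constructions of \cite{CFJL}, which often make the covariance of $[X,\widetilde X]$ singular.

\subsection{Leaving the Gaussian model}

Han and Shen \cite{HS} proved universality of regularized estimators for designs with independent entries. Lahiry and Sur \cite{LS} and Tsuda and Imaizumi \cite{TI} allowed independent blocks of coordinates, of size up to about $n^{1/4}$. Montanari and Saeed \cite{MS} treated general empirical risk minimization, assuming that the relevant one-dimensional projections of the covariates are asymptotically normal.

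The closest recent work is by Zhang, Louart, Tiomoko and Liao \cite{ZLTL}. They compare the mean and the predictions of a convex estimator, including the pure Lasso, with those of a Gaussian surrogate. They assume a Poincar\'e inequality, a well-conditioned covariance and, for the Lasso, anti-concentration of all projections. Their losses have bounded slope, which excludes \eqref{eq:bridge}. Bellec \cite{Bel} develops a leave-one-out theory for strongly convex penalties and losses of bounded slope. Koehler and Sohn \cite{KS} prove universality for constrained least squares under concentration conditions that include a variance bound for quadratic forms.

For the spectrum of a sample covariance matrix the exact condition is known. Yaskov \cite{Yas} showed that the Marchenko--Pastur law holds for all projections of an isotropic vector if and only if its quadratic forms obey a weak law of large numbers. We show that the same condition governs \eqref{eq:bridge}.

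\subsection{Our contribution}

\begin{enumerate}[label=\textbf{\Roman*}., wide, labelindent=0pt]
\item \textbf{The law of the pairs for general covariates.} Theorem \ref{thm:main} extends \cite[Theorem 1]{WSBBC} to dependent, non-Gaussian and possibly discrete covariates, with no moments beyond the second. It holds for every $\gamma\ge1$, uniformly in $\lambda$, and for every minimizer. Since the covariance may be singular or spiked, the result is new already for the Lasso with Gaussian covariates. Table \ref{tab} compares the hypotheses with earlier ones.

\item \textbf{Power of the knockoff filter.} Corollary \ref{cor:power} gives the limiting false discovery proportion (FDP) and true positive proportion (TPP), at fixed thresholds and at $\hat t$.

\item \textbf{The role of the hypotheses.} Theorem \ref{thm:converse} shows that concentration of quadratic forms is necessary. Proposition \ref{prop:sampler} reduces what must be checked about a knockoff sampler to a law of large numbers for the products of covariates with their own knockoffs. An example shows that validity of the knockoffs is not enough.
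\end{enumerate}

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
&\textbf{Rows of the design}&\textbf{Covariance}\\\hline
\cite{WSBBC,WJ}&Gaussian&identity\\
\cite{CMW}&Gaussian&well conditioned\\
\cite{HS}&independent coordinates&identity\\
\cite{LS,TI}&short independent blocks&nonsingular, bounded spectrum\\
\cite{ZLTL} (other losses)&Poincar\'e inequality&well conditioned\\\hline
Theorem \ref{thm:main}&(A1) and (A2) below&bounded diagonal; (A3) if $\gamma=1$\\\hline
\end{tabular}
\caption{Assumptions on the design in related work.}\label{tab}
\end{table}

\section{Setup and review}

\subsection{Setup}

Let $m=2p$ and $n/p\to\delta\in(0,\infty)$. Let $a=(x,\tx)\in\R^m$ collect the covariates and their knockoffs, and let $Y^\circ$ be a real random variable. Their joint law depends on $p$. From $n$ independent copies $(a_i,Y_i^\circ)$ we observe the matrix $A$ with rows $A_i=a_i/\sqrt n$, and
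\[
Y_i=Y_i^\circ+\xi_i,\qquad \xi\sim N(0,\sigma_0^2I_n)\text{ independent of everything else},
\]
where $\sigma_0>0$ is fixed. Put $G=\E aa^\top$ and $\|v\|_G^2=v^\top Gv$, and write $a=G^{1/2}z$ with $\E zz^\top=I_m$. (On the kernel of $G$, $z$ can be completed by independent Gaussians.) We assume:
\begin{enumerate}[label=(A\arabic*),start=0]
\item The diagonal entries of $G$ are bounded, and $(Y^\circ)^2$ is uniformly integrable over $p$.
\item The variables $\ip zv^2$, over all unit vectors $v$ and all $p$, are uniformly integrable.
\item $\sup_{\|M\|_{\rm op}\le1}\E|z^\top Mz-\tr M|=o(p)$, the supremum being over deterministic matrices.
\end{enumerate}
For the Lasso we also assume:
\begin{enumerate}[label=(A\arabic*),start=3]
\item $\lim_{\kappa\downarrow0}\limsup_{p\to\infty}p^{-1}\#\{\text{eigenvalues of $G$ smaller than }\kappa\}=0$.
\end{enumerate}
Let $\theta$ minimize $\E(Y_1-A_1^\top b)^2$ over $b\in\R^m$, and put $\omega=Y-A\theta$ and $\sigma^2=\E\omega_1^2$. Then $\E\,\omega_1A_1=0$, $\sigma_0^2\le\sigma^2=O(1)$ and $\|\theta\|_G^2=O(n)$. In the linear model $Y=X\beta+\xi$ we may take $\theta=(\beta,0)$, and $\sigma=\sigma_0$. Given (A1), the second half of (A0) then says that $\beta^\top\Sigma\beta=O(p)$, where $\Sigma=\E xx^\top$.

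\subsection{The fixed-design model}

Let $g\sim N(0,I_m)$. For $\tau,\zeta>0$ choose, measurably,
\begin{equation}\label{eq:fixed}
b^f\in\argmin_{b\in\R^m}\ \frac\zeta2\,\|G^{1/2}(b-\theta)-\tau g\|^2+\lambda\|b\|_\gamma^\gamma .
\end{equation}
The vector $G^{1/2}b^f$ does not depend on the choice. The two parameters are determined by
\begin{equation}\label{eq:system}
\tau^2=\sigma^2+\frac1n\E\|b^f-\theta\|_G^2,\qquad \zeta=1-\frac1{n\tau}\E\ip g{G^{1/2}b^f}.
\end{equation}
For the Lasso with invertible $G$ this is the model of \cite{CMW}. Lemma \ref{lem:var} shows that \eqref{eq:system} has exactly one positive solution for every $p$ and $\lambda>0$. We write $b^f(\lambda)$ for \eqref{eq:fixed} at that solution.

\section{Predictions for knockoffs}

Our main result says that the pairs of fitted coefficients are distributed as in the fixed-design model.

\begin{theorem}\label{thm:main}
Let $\gamma\ge1$ and let $\Lambda\subset(0,\infty)$ be a compact interval. Assume (A0)--(A2), and also (A3) if $\gamma=1$. Let $f_1,\dots,f_p:\R^2\to[-1,1]$ be deterministic $1$-Lipschitz functions, which may change with $p$, and put
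\[
\mathcal P(\lambda)=\frac1p\sum_{j=1}^p\E f_j\big(b^f_j(\lambda),b^f_{p+j}(\lambda)\big).
\]
Let $\hat\lambda\in\Lambda$ be any measurable function of the data, and let $\hb$ be any measurable choice of minimizer in \eqref{eq:bridge} at $\hat\lambda$. Then
\[
\frac1p\sum_{j=1}^pf_j(\hb_j,\hb_{p+j})-\mathcal P(\hat\lambda)\longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

\begin{remark}
If $G=I$ and the model is linear, \eqref{eq:fixed} is solved coordinate by coordinate. With $\alpha\tau^{2-\gamma}=\lambda/\zeta$, Stein's lemma turns \eqref{eq:system} into the equations of \cite{WSBBC}, with the empirical law of $\beta$ in place of the prior. Conditioning on $\beta$ and taking $f_j=f(\cdot,\beta_j,\cdot)$ leads to their Theorem 1. Their formulas therefore remain valid for i.i.d.\ centered entries with only a finite variance, and for all uncorrelated designs that satisfy (A1) and (A2).
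\end{remark}

\begin{remark}
The Gaussian noise $\xi$ enters the proof only through Lemma \ref{lem:row}, which concerns $\gamma=1$. For $\gamma>1$ it can be dropped as long as $\sigma$ stays bounded away from zero, so binary responses are allowed. We do not prove the Lasso case for a purely discrete response, and we give no rate of convergence.
\end{remark}

The proof is in Appendix \ref{app}. For smoothed penalties it follows a known route: leave-one-out analysis \cite{EK}, replacement of the rows by Gaussian ones and perturbation of the objective \cite{HL,MS}, and Gaussian comparison \cite{TOH}. The point is to carry this out under (A1) and (A2) alone. The Lasso is not strictly convex and needs two further ideas. First, its prediction at a new point is the value of the new response at which the in-sample residual vanishes. Stability of residuals therefore gives stability in the seminorm $\|\cdot\|_G$. Second, the directions that this seminorm misses span a subspace of small dimension, and the coordinates that the Lasso sets to zero block all of them at once.

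\smallskip
We turn to power. Fix $\lambda$, let $\mathcal S\subset\{1,\dots,p\}$ be the set of nonnulls, and write $\mathrm{FDP}(t)$ and $\mathrm{TPP}(t)$ for the error and power of $\{j:W_j\ge t\}$. Let $\nu_{0,p}$ and $\nu_{1,p}$ be the laws of $|b^f_j|-|b^f_{p+j}|$ when $j$ is uniform on the nulls and on the nonnulls, respectively.

\begin{corollary}\label{cor:power}
In the setting of Theorem \ref{thm:main}, suppose that $|\mathcal S|/p\to\pi\in(0,1)$ and $\nu_{i,p}\to\nu_i$ weakly, and put $\nu=(1-\pi)\nu_0+\pi\nu_1$. Suppose that either $\nu$ has no atoms, or $\gamma=1$ and the minimizer of \eqref{eq:bridge} is almost surely unique. For every $t>0$ with $\nu[t,\infty)>0$, in probability,
\[
\mathrm{FDP}(t)\to\frac{(1-\pi)\nu_0[t,\infty)}{\nu[t,\infty)},\qquad
\mathrm{TPP}(t)\to\nu_1[t,\infty),\qquad
\widehat{\mathrm{FDP}}(t)\to F(t):=\frac{\nu(-\infty,-t]}{\nu[t,\infty)} .
\]
Suppose further that $t^*>0$ satisfies $\inf_{0<t\le t'}F(t)>q$ for all $t'<t^*$, and that $F(t)<q$ at points $t>t^*$ arbitrarily close to $t^*$. Then the FDP and TPP of the level-$q$ knockoff filter converge to the first two limits evaluated at $t^*$.
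\end{corollary}

The laws $\nu_{i,p}$ are tight, so limits always exist along subsequences. The Lasso solution is unique whenever $a$ has a density \cite{Tib}.

\section{Which knockoffs are covered}\label{sec:which}

Theorem \ref{thm:main} does not use the exchangeability of knockoffs. That property helps in checking (A2), because it disposes of all but $p$ of the cross terms between $x$ and $\tx$.

\begin{proposition}\label{prop:sampler}
Suppose that the eigenvalues of $G$ are bounded away from $0$ and $\infty$, and that $\Sigma^{-1/2}x$ satisfies (A1) and (A2) in dimension $p$. Suppose that the law of $(x,\tx)$ is unchanged when any $x_j$ is swapped with $\tx_j$. Then (A1) holds, and (A2) holds if and only if
\begin{equation}\label{eq:lln}
\sup_{\|\alpha\|_\infty\le1}\E\Big|\sum_{j=1}^p\alpha_j(x_j\tx_j-\E x_j\tx_j)\Big|=o(p).
\end{equation}
\end{proposition}

Here are three classes of examples.
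\begin{enumerate}[label=(\alph*)]
\item \emph{Gaussian knockoffs.} (A1) and (A2) hold for every $\Sigma$ and every admissible vector $s$. The eigenvalues of $G$ are those of $\diag(s)$ and $2\Sigma-\diag(s)$. So (A3) holds, for instance, for equicorrelated knockoffs of an AR(1) process, where $G$ can be singular.
\item \emph{Independent blocks.} It suffices that $z$ consist of independent centered blocks of size $o(p)$ that satisfy (A1) uniformly. Truncation gives (A1) for $z$. In $z^\top Mz$ the terms between blocks have variance $O(p)$, and the terms within blocks obey the weak law of large numbers.
\item \emph{Weak dependence.} Let $x$ be centered with $\sup_j\sum_{k,l,i}|\mathrm{cum}(x_j,x_k,x_l,x_i)|=O(1)$, and let $G$ be well conditioned. Then $\E\ip xv^4=O(\|v\|^4)$ and $\mathrm{Var}(x^\top Mx)=O(p\|M\|_{\rm op}^2)$. Hence every valid sampler with $\sum_{j,k}|\mathrm{Cov}(x_j\tx_j,x_k\tx_k)|=o(p^2)$ is covered.
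\end{enumerate}

The next result, modeled on \cite{Yas}, shows that (A2) is needed already for ridge regression with no signal.

\begin{theorem}\label{thm:converse}
Let $z$ satisfy $\E zz^\top=I_m$ and (A1), and let $Y^\circ=0$ and $\gamma=2$. Suppose that the conclusion of Theorem \ref{thm:main} holds for $a=G^{1/2}z$, for every fixed $\lambda>0$ and every sequence of orthogonal projections $G$. Then $z$ satisfies (A2).
\end{theorem}

\begin{remark}[Valid knockoffs are not enough]\label{rem:fail}
Let $x\sim N(0,I_p)$ and $\delta=3$. Independently for each observation, let $\tx=x$ with probability $3/4$ and $\tx=-x$ otherwise. These are valid knockoffs, and (A0), (A1) and (A3) hold. Yet the conclusion of Theorem \ref{thm:main} fails for $\gamma=2$, $Y^\circ=0$ and some $\lambda$; see Appendix \ref{app:which}.
\end{remark}

\begin{remark}[(A3) cannot be dropped]
If $x\sim N(0,I_p)$ and $\tx=x$, the Lasso may split each coefficient between $j$ and $p+j$ in any proportion. Different minimizers then have different limiting laws. Spector and Janson \cite{SJ} study the loss of power caused by such degeneracies.
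\end{remark}

\appendix
\section{Proofs}\label{app}

We write $C$ and $\kappa$ for large and small positive constants that depend neither on $p$ nor on $\lambda\in\Lambda$, and ``w.h.p.'' for ``with probability tending to one''. Assumptions (A0) and (A1) have the following consequences. The variables $\|Y\|^2/n$ and $\|\omega\|^2/n$ are uniformly integrable, and $\|Y\|^2\le Cn$ w.h.p. For deterministic $v$, the error $e=Y_i-A_i^\top v$ satisfies
\begin{equation}\label{eq:mom}
\E e^2=\sigma^2+\|v-\theta\|_G^2/n,\qquad\E e\omega_i=\sigma^2,
\end{equation}
and $e^2/\E e^2$ is uniformly integrable over $v$ and $p$. Finally, there is $\kappa_0>0$ with
\begin{equation}\label{eq:ball}
\P\big(|A_i^\top v|\ge\kappa_0\|v\|_G/\sqrt n\big)\ge4\kappa_0\qquad\text{for all }v.
\end{equation}

\subsection{Smoothed penalties and the fixed-design problem}

For $0\le\eta\le1$ put
\[
\varphi_\eta(u)=(u^2+\eta^2)^{\gamma/2}-\eta^\gamma,\qquad R_{\eta,\lambda}(b)=\lambda\sum_{k=1}^m\varphi_\eta(b_k)+\frac\eta2\|b\|_G^2 .
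\]
Then $R_{0,\lambda}$ is the penalty in \eqref{eq:bridge}, $\varphi_\eta''>0$ for $\eta>0$, and
\begin{equation}\label{eq:approx}
-\eta\le\varphi_\eta(u)-|u|^\gamma\le C\eta(1+|u|^\gamma).
\end{equation}
A \emph{test function} is a sum $\Psi(b)=\sum_j\psi_j(b_j,b_{p+j})+\sum_k\bar\psi_k(b_k)$ in which all $\psi_j$ and $\bar\psi_k$ are supported in a fixed cube and have uniformly bounded derivatives of orders $0$ to $3$. Fix $\eta>0$ and these bounds. For $|t|$ below a constant,
\[
R=R_{\eta,\lambda}+t\Psi=\frac\eta2\|b\|_G^2+\sum_{j=1}^pP_j(b_j,b_{p+j}),
\]
where each $\nabla^2P_j$ is within a factor $2$ of its value at $t=0$. We call such $R$ \emph{regular}. Statements about regular penalties are uniform in $\lambda,\Psi,t$, with constants that may depend on $\eta$ and on the bounds for $\Psi$.

Write $L_R(b)=\frac12\|Y-Ab\|^2+R(b)$, $V_R=\min L_R$, and $B_R(b,c)=R(b)-R(c)-\ip{\nabla R(c)}{b-c}$. For regular $R$, the minimizer $c$ of $L_R$ satisfies
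\begin{equation}\label{eq:basic}
L_R(b)-V_R=\tfrac12\|A(b-c)\|^2+B_R(b,c),\qquad\|c\|_1+\|c-\theta\|_G^2\le C(\|Y\|^2+p),
\end{equation}
where the inequality comes from $L_R(c)\le L_R(0)$.

We describe the fixed-design model by a convex problem over random vectors, as in \cite{MRSY,BK}. For $b=b(g)$ put $w=G^{1/2}(b-\theta)$ and
\[
\tau(b)=\Big(\sigma^2+\frac{\E\|w\|^2}n\Big)^{1/2},\quad\rho(b)=\tau(b)-\frac{\E\ip gw}n,\quad J_R(b)=\frac{\rho(b)_+^2}2+\frac{\E R(b)}n,\quad\Phi_R=\inf J_R .
\]

\begin{lemma}\label{lem:var}
Let $R$ be regular or equal to $R_{0,\lambda}$.
\begin{enumerate}[label=(\roman*)]
\item $J_R$ has a minimizer $c^f$. Its values $\tau,\rho,w^f$ satisfy $\rho>0$ and, almost surely,
\begin{equation}\label{eq:kkt}
\rho\,G^{1/2}(g-w^f/\tau)\in\partial R(c^f).
\end{equation}
Equivalently, $c^f$ minimizes $\frac\zeta2\|G^{1/2}(b-\theta)-\tau g\|^2+R(b)$, where $\zeta=\rho/\tau$.
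\item If $c^f$ satisfies $\rho>0$ and \eqref{eq:kkt}, and $B_R$ is formed with that subgradient, then for every $b$,
\[
J_R(b)-J_R(c^f)\ge\frac{\rho\sigma^2}{2\max(\tau,\tau(b))^3}\,\frac{\E\|b-c^f\|_G^2}n+\frac{\E B_R(b,c^f)}n .
\]
In particular \eqref{eq:system} has a unique positive solution.
\item $\tau+\rho+\E\|c^f\|_\gamma^\gamma/n\le C$. There is $\eta_0>0$ such that for $R=R_{\eta,\lambda}$ and $0\le\eta\le\eta_0$ we also have $\zeta\ge\kappa$, with $C$ and $\kappa$ independent of $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\eps>0$, \v Sid\'ak's inequality \cite{Sid} and (A0) provide a constant $K_\eps$ such that $\{v:\|G^{1/2}v\|_\infty\le K_\eps\}$ has Gaussian measure at least $e^{-\eps^2n/2}$. By Talagrand's transport inequality \cite{Tal}, the mean squared distance from $g$ to this set is at most $\eps^2n$. Splitting $g$ into a point of the set and a remainder gives
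\begin{equation}\label{eq:width}
\E\ip gw=\E\ip g{G^{1/2}b}\le K_\eps\E\|b\|_1+\eps\,(n\,\E\|b\|_G^2)^{1/2}.
\end{equation}
If $J_R(b)\le J_R(0)\le C$, then $\E\|b\|_\gamma^\gamma\le Cn$, and \eqref{eq:width} with $\eps=1/2$ gives $\rho(b)\ge\tau(b)/2-C$. Hence $\tau(b)\le C$, which proves the upper bounds in (iii).

Let $\widetilde R(w)=\min\{R(b):G^{1/2}(b-\theta)=w\}$, a finite convex function on the range of $G$. In terms of $w\in L^2$ the problem is convex, lower semicontinuous and coercive, so it has a minimizer. The first term of $J_R$ has gradient $\rho_+(w/\tau-g)/n$, which gives \eqref{eq:kkt} with $\rho_+$ in place of $\rho$. If $\rho_+=0$, then $c^f$ equals the unique minimizer of $R$ and is deterministic. But then $\rho=\tau>0$. This proves (i).

For (ii), use $u_+^2/2\ge\rho^2/2+\rho(u-\rho)$ with $u=\rho(b)$, and note that the Hessian of $v\mapsto(\sigma^2+\|v\|^2)^{1/2}$ is at least $\sigma^2(\sigma^2+\|v\|^2)^{-3/2}$. The linear terms cancel by \eqref{eq:kkt}.

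For $R=R_{\eta,\lambda}$, \eqref{eq:kkt} and $R(0)=0$ give $\E R(c^f)\le\rho\,\E\ip{g-w^f/\tau}{G^{1/2}c^f}\le C\rho n$. So $\E\|c^f\|_1\le C(\rho+\eta)^{1/\gamma}n$, and \eqref{eq:width} yields $\rho\ge\sigma-CK_\eps(\rho+\eta)^{1/\gamma}-C\eps$. With $\eps$ and then $\eta_0$ small, this bounds $\rho$ from below.
\end{proof}

\subsection{Adding one observation}

Let $R$ be regular, and fix a data set with at most $n$ rows and $\|Y\|^2\le Kn$. Let $c$ minimize $L_R$, let $D$ be the Hessian of $\sum_jP_j$ at $c$, and put
\[
Q=A^\top A+\eta G,\qquad\chi=\frac1n\tr\big(G(Q+D)^{-1}\big)\le\frac m{\eta n}.
\]
Add an independent row $A_0=G^{1/2}z/\sqrt n$ with response $A_0^\top c+e$. The minimum increases by some $\Delta(e)\in[0,e^2/2]$. The function $\Delta$ is convex, and $\Delta'(e)$ is the residual of the new observation in the enlarged fit, so $|\Delta'(e)|\le|e|$.

\begin{lemma}\label{lem:loo}
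Under (A2), in probability, uniformly over the fixed data and over bounded $e$,
\[
\Delta(e)-\frac{e^2}{2(1+\chi)}\to0,\qquad\Delta'(e)-\frac e{1+\chi}\to0 .
\]
Moreover, adding the observation changes $\chi$ by $o(1)$, uniformly over bounded $e$.
\end{lemma}

\begin{proof}
Put $\Gamma(u)=\max_d\{uA_0^\top d-L_R(c+d)+V_R\}$. By duality, $\Delta(e)=\max_u\{ue-u^2/2-\Gamma(u)\}$. It suffices to prove $\Gamma(u)-\chi u^2/2\to0$ for each $u$. Indeed, for convex functions with such a limit, pointwise convergence implies locally uniform convergence of the functions, their conjugates and the derivatives.

Let $S$ consist of the coordinates of those pairs in which $c$ has an entry larger than $K'$ in absolute value. By \eqref{eq:basic}, $|S|\le Cp/K'$. Call the other pairs bounded. On them $D\succeq\kappa I$ with $\kappa=\kappa(K')$, and the $\nabla^2P_j$ are uniformly Lipschitz near $c$. Let $D_0$ be $D$ with the blocks in $S$ set to zero. Let $H_+$ be the pseudo-inverse of $Q+D_0$, and let $H_-$ be the inverse of the $S^c\times S^c$ block of $Q+D_0$, padded with zeros.

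For $v$ in the range of $G$, the numbers $v^\top H_+v$ and $v^\top H_-v$ are the maxima of $2v^\top d-d^\top(Q+D_0)d$ over all $d$ and over $\{d_S=0\}$. They therefore bracket $v^\top(Q+D)^{-1}v$, and $G^{1/2}(H_+-H_-)G^{1/2}$ has rank at most $|S|$. Since $Q\succeq\eta G$, the matrices $G^{1/2}H_\pm G^{1/2}$ have norm at most $1/\eta$. By (A2),
\begin{equation}\label{eq:chi}
|A_0^\top H_\pm A_0-\chi|\le C/K'+o_P(1).
\end{equation}

Next we show that $d^\pm=uH_\pm A_0$ has uniformly small entries outside $S$. If $d=H_\pm G^{1/2}v$, then $\eta\|d\|_G^2+\kappa\|d_{S^c}\|^2\le d^\top(Q+D_0)d\le\|v\|\|d\|_G$. So the rows of $H_\pm G^{1/2}$ indexed by $S^c$ form a matrix $M$ of norm at most $(\kappa\eta)^{-1/2}$. Let $y=Mz/\sqrt n$. Applying (A2) to $M^\top\diag(\epsilon)M$ gives $\E|\sum_k\epsilon_k(y_k^2-\E y_k^2)|\to0$, uniformly over sign vectors $\epsilon$. Averaging over $\epsilon$ and using Khintchine's inequality, we get $\E(\sum_k(y_k^2-\E y_k^2)^2)^{1/2}\to0$. As $\E y_k^2\le C/n$, it follows that $\|d^\pm_{S^c}\|_\infty\to0$ in probability.

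Now $L_R(c+d)-V_R=\frac12d^\top Qd+\sum_jB_j(d_j)$, where $d_j\in\R^2$ is the $j$th pair and $B_j\ge0$ is convex. For a bounded pair, $B_j(d_j)=\frac12(1+O(\|d_j\|))d_j^\top D_jd_j$ near zero. Taking $d=d^-$ gives $\Gamma(u)\ge\frac12u^2A_0^\top H_-A_0-o_P(1)$. For the other direction, drop the $B_j$ of the pairs in $S$ and substitute $uA_0=(Q+D_0)d^+$:
\[
\Gamma(u)\le\max_d\big\{d^\top Qd^+-\tfrac12d^\top Qd\big\}+\sum_{j\text{ bounded}}\max_{d_j}\big\{d_j^\top D_jd_j^+-B_j(d_j)\big\}.
\]
By concavity, each maximum in the sum is attained within $O(\|d_j^+\|)$ of zero. So the right side is $\frac12(1+o_P(1))(d^+)^\top(Q+D_0)d^+=\frac12u^2A_0^\top H_+A_0+o_P(1)$. Use \eqref{eq:chi} and let $K'\to\infty$.

For the last assertion, the new minimizer $c+d$ satisfies $\sum_jB_j(d_j)\le e^2/2$. Hence, for any $\eps>0$, the block $D_j$ changes by a factor in $[1-\eps,1+\eps]$ for all but $O(1)$ of the bounded pairs. These changes multiply $\chi$ by $1+O(\eps)$. The remaining changes to $Q+D$ have rank at most $|S|+O(1)$, and move $\chi$ by at most this rank divided by $\eta n$. Let $\eps\to0$ and $K'\to\infty$.
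\end{proof}

\subsection{The smoothed estimator}

\begin{lemma}\label{lem:value}
Let $R$ be regular. Then $\E|V_R/n-\Phi_R|\to0$. For every $\eps>0$ and $K$ there is $\kappa>0$ such that, for large $p$,
\[
\P\big(V_R\le n(\Phi_R-\eps),\ \|Y\|^2\le Kn\big)\le e^{-\kappa n}.
\]
The same holds if $\omega$ and $\sigma$ are multiplied by a fixed $s\in[1/2,2]$.
\end{lemma}

\begin{proof}
The proof does not use the Gaussian form of $\xi$, so it also gives the last sentence.

\emph{Gaussian data.} Suppose first that $A=ZG^{1/2}/\sqrt n$ with $Z$ standard Gaussian, and that $\omega\sim N(0,\sigma^2I)$ is independent of $Z$. Then
\[
V_R=\min_w\max_u\big\{u^\top(\omega-Zw/\sqrt n)-\tfrac12\|u\|^2+\widetilde R(w)\big\}.
\]
By \eqref{eq:basic}, w.h.p.\ we may restrict $w$ and $u$ to balls with radii of order $\sqrt n$. The convex Gaussian min-max theorem \cite[Theorem 3]{TOH} applies to compact convex domains and a continuous convex-concave remainder. It states that the probability that the value lies outside a given interval is at most twice the corresponding probability when $-u^\top Zw$ is replaced by $\|w\|h^\top u-\|u\|g^\top w$, for independent standard Gaussian $h,g$. We maximize the new expression over $u$ and apply the law of large numbers to $(h,\omega)$. The result, divided by $n$, is $o_P(1)$ plus the minimum over the ball of the convex function
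\[
J_g(w)=\tfrac12\Big((\sigma^2+\|w\|^2/n)^{1/2}-\ip gw/n\Big)_+^2+\widetilde R(w)/n .
\]
The vector $w^f(g)$ is a proximal map applied to $\tau g$, so it is $\tau$-Lipschitz in $g$. By \eqref{eq:kkt} and the Gaussian Poincar\'e inequality, $\|w^f\|^2$, $\ip g{w^f}$ and $\widetilde R(w^f)$ have variances $O(n)$. Hence $w^f$ lies in the ball w.h.p., $J_g(w^f)=\Phi_R+o_P(1)$, and by \eqref{eq:kkt} $J_g$ has a subgradient of norm $o_P(n^{-1/2})$ at $w^f$. The minimum of $J_g$ on the ball is thus $\Phi_R+o_P(1)$. Since $|V_R|\le\|Y\|^2+Cp$, we get $\E V_R/n-\Phi_R\to0$.

\emph{General data.} Replace the observations by Gaussian ones, one at a time. At each step let $c$ and $\chi$ be computed from the other $n-1$ observations, and let $e$ be the error of $c$ at the one being added. By \eqref{eq:mom} and \eqref{eq:basic}, $e^2$ is uniformly integrable. Lemma \ref{lem:loo} and $0\le\Delta(e)\le e^2/2$ give, uniformly over the steps,
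\[
\E\Delta(e)=\E\,\frac{\sigma^2+\|c-\theta\|_G^2/n}{2(1+\chi)}+o(1).
\]
The right side is the same for both laws of the added observation. Therefore $\E V_R/n-\Phi_R\to0$ in general.

\emph{Lower tail.} Suppose that the event in the lemma has probability greater than $e^{-\kappa n}$. We use Marton's coupling \cite{Mar}. Draw the data conditionally on the event, and let $c$ be the minimizer, so that $\|c-\theta\|_G^2\le Cn$. Let $\mu$ be the law of one observation, $\mu_i$ the conditional law of observation $i$ given the earlier ones, and $t_i$ their total variation distance. Pinsker's inequality and the chain rule give $\sum_i\E t_i^2\le\kappa n$.

Given the data, and independently over $i$, keep observation $i$ with probability $\min(1,d\mu/d\mu_i)$. Otherwise redraw it from $(\mu-\mu_i)_+/t_i$. The new observations are i.i.d.\ with law $\mu$, and given the observations before $i$ the chance of redrawing $i$ is $t_i$. Let $\ell=\frac12(Y_0-A_0^\top c)^2$ be the loss of $c$ at a generic observation. For any $T$,
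\[
\int\ell\,d(\mu-\mu_i)_+\le Tt_i+\int\ell\,1\{\ell>T\}\,d\mu\le Tt_i+\eps_T,
\]
where $\eps_T\to0$ as $T\to\infty$, uniformly in $c$. Evaluating the new objective at $c$ gives $\E V_R\le n(\Phi_R-\eps+T\sqrt\kappa+\eps_T)$. For $T$ large and $\kappa$ small this contradicts the previous step. Finally, the lower tail bound, $V_R\ge-Cp$ and the convergence of the mean give convergence in $L^1$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $R=R_{\eta,\lambda}$ with $\eta>0$, let $c$ minimize $L_R$, and let $c^f,\zeta$ be as in Lemma \ref{lem:var}.
\begin{enumerate}[label=(\roman*)]
\item For test functions, $(\Psi(c)-\E\Psi(c^f))/n\to0$ in probability.
\item For every $\eps>0$ there is $\kappa>0$ such that, for any deterministic family of at most $e^{\kappa n}$ test functions with common bounds, w.h.p.\ $\Psi(c)\ge\E\Psi(c^f)-\eps n$ for all members. The same holds with $c^f$ in place of $c$.
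\item $1/(1+\chi)-\zeta\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
A term $\psi$ of $\Psi$ can differ between $b$ and $b'$ only if one of its two arguments lies in its support. Near that point $\varphi_\eta''\ge\kappa$. Integrating the Hessian along the segment gives $B_R(b,b')\ge\kappa\sum_\psi(\psi(b)-\psi(b'))^2$, and so $B_R(b,b')+t\Psi(b)\ge t\Psi(b')-Ct^2p$. By Lemma \ref{lem:var}(ii),
\[
\Phi_{R+t\Psi}\ge\Phi_R+t\,\E\Psi(c^f)/n-Ct^2 .
\]
On the other hand $t\Psi(c)\ge V_{R+t\Psi}-V_R$. Take $t>0$ small and apply Lemma \ref{lem:value}, with a union bound over the family for the lower tail of $V_{R+t\Psi}$. This gives (ii) for $c$, and (i) follows by applying it to $\pm\Psi$.

Differentiating \eqref{eq:kkt} gives $\partial c^f/\partial g=\rho HG^{1/2}$, where $H^{-1}=(\zeta+\eta)G+\lambda\diag\varphi_\eta''(c^f)$. Hence $\|\nabla_g\Psi(c^f)\|^2\le(\rho^2/\eta)\nabla\Psi^\top H\nabla\Psi\le Cp$. Gaussian concentration gives (ii) for $c^f$.

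For (iii), let $r=Y-Ac$, and let $V(s)$ and $\Phi(s)$ be the values when $\omega$ is replaced by $s\omega$. The function $V$ is convex with $V'(1)=\ip r\omega$. Evaluating $J_R$ at $c^f$ shows that $\Phi(s)\le\Phi(1)+\sigma^2\zeta(s-1)+C(s-1)^2$. Lemma \ref{lem:value}, applied on both sides of $s=1$, gives $\ip r\omega/n-\sigma^2\zeta\to0$ in probability. This also holds in $L^1$, because $\|r\|\le\|Y\|$.

Put $\alpha=1/(1+\chi)$. Let $\alpha'$ be the same quantity for the fit without observation $1$, and let $e$ be the error of that fit at observation $1$. By Lemma \ref{lem:loo}, $r_1=\alpha'e+o_P(1)$ and $\alpha=\alpha'+o_P(1)$. Exchangeability, $|r_1|\le|e|$ and \eqref{eq:mom} give
\[
\sigma^2\zeta\,\E(\alpha-\zeta)+o(1)=\E[r_1\omega_1(\alpha-\zeta)]=\sigma^2\,\E[\alpha(\alpha-\zeta)]+o(1).
\]
Thus $\E(\alpha-\zeta)^2\to0$.
\end{proof}

\subsection{Removing the smoothing}

From here on, $O_P(1)$ denotes a tight sequence that does not depend on the parameters $\eta$ and $\lambda$. A family $Z_{p,\eta}$ is \emph{negligible} if $\lim_{\eta\to0}\limsup_p\P(|Z_{p,\eta}|>\eps)=0$ for every $\eps>0$. The first lemma uses the small-ball method of \cite{Men}.

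\begin{lemma}\label{lem:coercive}
For every $K$ we have $\|v\|_G^2\le O_P(1)(\|Av\|^2+p)$, simultaneously for all $v$ with $\|v\|_1\le Kp$.
\end{lemma}

\begin{proof}
Let $k=\lceil\eps p\rceil$, and let $T$ be the span of the top $k$ eigenvectors of $G$. The other eigenvalues are at most $\tr G/k\le C/\eps$. Let $\mathcal U$ be the union of the subspaces $T+\R^S$ over $|S|=k$. The sets $\{y:|y^\top u|\ge t\}$, for $u\in\mathcal U$ and $t\ge0$, cut out at most $\exp(C\eps\log(1/\eps)p)$ subsets of $2n$ points. Fix $\eps$ small. By \eqref{eq:ball} and the Vapnik--Chervonenkis inequality, w.h.p.\ every $u\in\mathcal U$ has $|A_i^\top u|\ge\kappa_0\|u\|_G/\sqrt n$ for at least $3\kappa_0n$ rows.

Given $v$, delete its $k$ largest entries and project on $T^\perp$ to get $u'$. Then $u=v-u'\in\mathcal U$ and $\|u'\|\le\|v\|_1/\sqrt k\le C\sqrt p$, and so $\|u'\|_G\le C\sqrt p$. Symmetrization and contraction give, with the supremum over all $u'\in T^\perp$ of norm at most $C\sqrt p$,
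\[
\E\sup_{u'}\sum_i|A_i^\top u'|\le Cn+C\sqrt{p\tr G}\le Cp .
\]
So $|A_i^\top u'|\le O_P(1)$ outside $\kappa_0n$ rows, uniformly in $u'$. At least $2\kappa_0n$ rows then have $|A_i^\top v|\ge\kappa_0\|u\|_G/\sqrt n-O_P(1)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:near}
Let $0\le\eta'\le\eta\le\eta_0$ with $\eta>0$, and let $\lambda,\lambda'\in\Lambda$. Let $c$ and $b$ minimize $L_R$ and $L_{R'}$, where $R=R_{\eta,\lambda}$ and $R'=R_{\eta',\lambda'}$. Simultaneously for all these choices,
\[
\|b\|_\gamma^\gamma+\|b\|_G^2\le O_P(1)p,\qquad\|A(b-c)\|^2+B_R(b,c)\le O_P(1)(\eta+|\lambda-\lambda'|)p .
\]
This remains true with $n+1$ rows. If instead $c$ and $b$ minimize $J_R$ and $J_{R'}$, then
\[
\E\|b-c\|_G^2+\E B_R(b,c)\le C(\eta+|\lambda-\lambda'|)p .
\]
\end{lemma}

\begin{proof}
Comparison with zero gives $\|Ab\|\le2\|Y\|$ and $\|b\|_\gamma^\gamma\le C(\|Y\|^2+p)$, and Lemma \ref{lem:coercive} then bounds $\|b\|_G$. The same bounds hold for $c$. By \eqref{eq:approx}, $R$ and $R'$ differ by at most $O_P(1)(\eta+|\lambda-\lambda'|)p$ at both points, so $L_R(b)-V_R$ has the same bound. Now use \eqref{eq:basic}. For $J_R$, argue in the same way with Lemma \ref{lem:var}(ii) and (iii).
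\end{proof}

Let $\Lambda_\eta\subset\Lambda$ be a grid of mesh at most $\sqrt\eta$ with $O(\eta^{-1/2})$ points. Let $\lambda_\eta$ be a grid point nearest to $\hat\lambda$, and let $c_\eta$ minimize $L_R$ for $R=R_{\eta,\lambda_\eta}$. The next two lemmas are needed only for the Lasso.

\begin{lemma}\label{lem:row}
If $\gamma=1$, then $\|\hb-c_\eta\|_G^2/p$ is negligible.
\end{lemma}

\begin{proof}
Add an independent observation with index $0$. For the $n+1$ observations, let $r(\lambda)$ be the Lasso residual vector and $r^\eta(\lambda)$ the residual vector for $R_{\eta,\lambda}$. Put
\[
Z_i=\sup_{|\lambda-\lambda'|\le\sqrt\eta}|r_i(\lambda)-r_i(\lambda')|^2+\sum_{\lambda\in\Lambda_\eta}|r_i(\lambda)-r_i^\eta(\lambda)|^2 .
\]
By Lasso duality, $r(\lambda)/\lambda$ is the projection of $Y/\lambda$ on $\{u:\|A^\top u\|_\infty\le1\}$. So $r$ is $C\|Y\|$-Lipschitz on $\Lambda$, and by Cauchy--Schwarz the first terms sum to at most $\sqrt\eta\int_\Lambda\|\dot r\|^2\le C\sqrt\eta\|Y\|^2$. The second terms sum to $O_P(1)\sqrt\eta\,p$ by Lemma \ref{lem:near}. The $Z_i$ are exchangeable, so $Z_0$ is negligible. Hence so is $r_0(\hat\lambda)-r_0^\eta(\lambda_\eta)$.

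The quantities $\hat\lambda,\hb,c_\eta$ depend only on the original $n$ observations. Put $e=Y_0-A_0^\top c_\eta$ and $h_0=A_0^\top(\hb-c_\eta)$. By Lemmas \ref{lem:loo}, \ref{lem:smooth}(iii) and \ref{lem:var}(iii), for each fixed $\eta$,
\[
r_0^\eta(\lambda_\eta)=\zeta e+o_P(1),\qquad\text{where }\zeta\ge\kappa .
\]
The residual $r_0(\hat\lambda)$ is the derivative in $Y_0$ of the minimal Lasso objective. That objective is convex in $Y_0$ and is smallest at $Y_0=A_0^\top\hb$. So $r_0(\hat\lambda)\le0$ when $e\le h_0$. Therefore, if $h_0\ge2\eps$ and $e\in[\eps,2\eps]$, the two residuals differ by at least $\kappa\eps-o_P(1)$. It follows that $\lim_{\eta\to0}\limsup_p\P(h_0\ge2\eps,\ e\in[\eps,2\eps])=0$.

Given everything except $\xi_0$, the number $h_0$ is fixed, and $e$ is Gaussian with variance $\sigma_0^2$ and mean $Y_0^\circ-A_0^\top c_\eta$. By Lemma \ref{lem:near} this mean is tight, uniformly in $\eta$. When it is bounded, $e\in[\eps,2\eps]$ has conditional probability bounded below. Thus $(h_0)_+$ is negligible, and the same argument applies to $(-h_0)_+$. Now \eqref{eq:ball} gives the claim.
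\end{proof}

\begin{lemma}\label{lem:inactive}
Let $\gamma=1$ and assume (A3). For every $\eps>0$ there are $\kappa,\pi_0>0$ such that the following holds for large $p$, all $0<\eta\le\eta_0$ and all $\lambda\in\Lambda$. The minimizer $c^f$ for $R_{\eta,\lambda}$ satisfies $\P(|\varphi_\eta'(c_k^f)|\le1-\kappa)\ge\pi_0$ for all but $\eps p$ indices $k$.
\end{lemma}

\begin{proof}
Write $c=c^f$, $s_k=\varphi_\eta'(c_k)\in(-1,1)$, $D=\diag\varphi_\eta''(c)$ and $M=(\zeta+\eta)G/\lambda$. Given $\eps'>0$, use (A3) to choose $\kappa<1/4$ so that $M$ has at most $\eps'p$ eigenvalues below $3\kappa$. Define $\mu_k=\min\{v^\top(M+D)v:v_k=1\}-D_k$, so that $0\le\mu_k\le M_{kk}\le C$. Call $k$ \emph{bad} if $\mu_k<\min(D_k,\kappa)$.

We claim that at most $3\eps'p$ indices are bad, for every $g$. Replacing $D$ by $D'=\min(D,\kappa)$ can only decrease $\mu_k$, to $\mu'_k$ say. The matrix
\[
N=I-D'^{1/2}(M+D')^{-1}D'^{1/2}\succeq0
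\]
has diagonal entries $\mu_k'/(\mu_k'+D_k')$, which are below $1/2$ at bad indices. Its eigenvalues are $u/(1+u)$, where $u$ runs over the eigenvalues of $D'^{-1/2}MD'^{-1/2}$. In increasing order, these dominate the eigenvalues of $M/\kappa$. So at most $\eps'p$ eigenvalues of $N$ are below $3/4$. If $l$ indices are bad, interlacing shows that the corresponding principal submatrix has trace between $\frac34(l-\eps'p)$ and $l/2$. This proves the claim.

Fix $k$ and move $g$ along the line $g+tv_k$, where $v_k=(\zeta+\eta)\rho^{-1}G^{1/2}e_k$ has norm at most $C$. By \eqref{eq:kkt}, $(M+D)\dot c=Me_k$, and so
\[
\dot c_k=\frac{\mu_k}{\mu_k+D_k},\qquad\dot s_k=\frac{\mu_kD_k}{\mu_k+D_k}\in[0,C].
\]
Thus $c_k+s_k/\kappa$ is nondecreasing, with speed at least $1/2$ whenever $k$ is not bad. Let $T=2K+7$. Let $\Omega_k$ be the event that $|c_k|\le K$ at $t=0$ and that $k$ is bad for a set of $t\in[-T,T]$ of measure at most $1$.

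On $\Omega_k$ we cannot have $s_k>1-2\kappa$ throughout $[-T,0]$. Otherwise, at $t=-T$ we would have $c_k>0$ and $1/\kappa-2<c_k+s_k/\kappa\le K+1/\kappa-(T-1)/2=1/\kappa-3$. Likewise we cannot have $s_k<-1+2\kappa$ throughout $[0,T]$. So $|s_k|\le1-2\kappa$ at some $t\in[-T,T]$, and $|s_k|\le1-\kappa$ on a subinterval of length at least $\kappa/C$.

By Cauchy--Schwarz, $\P(g+tv_k\in E)\le e^{CT^2}\P(g\in E)^{1/2}$ for every set $E$ and $|t|\le T$. Integrating over $t$ gives both
\[
\sum_k\P(\Omega_k^c)\le\frac{\E\|c\|_1}K+2Te^{CT^2}\sqrt{3\eps'pm}\qquad\text{and}\qquad\frac\kappa C\,\P(\Omega_k)\le2Te^{CT^2}\,\P(|s_k|\le1-\kappa)^{1/2}.
\]
Choose $K$, and then $\eps'$, so that the first bound is at most $\eps p/2$. Then $\P(\Omega_k)\ge1/2$ for all but $\eps p$ indices, and the second bound supplies $\pi_0$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:power}}

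\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\delta_1(h)=p^{-1}\sum_k\min(1,|h_k|)$. We first show that
\begin{equation}\label{eq:goal}
\delta_1(\hb-c_\eta)\quad\text{is negligible.}
\end{equation}

Let $\gamma>1$. Then $\varphi_\eta''(u)\ge\kappa(u^2+\eta^2)^{\gamma/2-1}$. So $B_{\varphi_\eta}(u,v)$ is bounded below, uniformly in $\eta$, on each set $\{|v|\le K,\ |u-v|\ge\eps\}$. By Lemma \ref{lem:near}, $\sum_kB_{\varphi_\eta}(\hb_k,c_{\eta,k})\le O_P(1)\sqrt\eta\,p$, and at most $O_P(1)p/K$ entries of $c_\eta$ exceed $K$ in absolute value. This gives \eqref{eq:goal}.

Let $\gamma=1$, and put $h=\hb-c_\eta$. Fix $\eps>0$, take $\kappa,\pi_0$ from Lemma \ref{lem:inactive}, and fix a second smoothing level $\eta_1$ with $\eta\le\eta_1\le\eta_0$. Let $\iota:\R\to[0,1]$ be smooth, equal to $1$ where $|\varphi_{\eta_1}'|\le1-\kappa$ and to $0$ where $|\varphi_{\eta_1}'|\ge1-\kappa/2$. It has compact support. Put $\iota_k=\iota(c_{\eta_1,k})$. If $\iota(v)>0$, then $B_{\varphi_{\eta_1}}(u,v)\ge\kappa|u|/2-\eta_1$, by \eqref{eq:approx} and $v\varphi_{\eta_1}'(v)\ge\varphi_{\eta_1}(v)$. We compare both $\hb$ and $c_\eta$ with $c_{\eta_1}$ in Lemma \ref{lem:near} and obtain
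\begin{equation}\label{eq:small}
\sum_k\iota_k|h_k|\le O_P(1)\sqrt{\eta_1}\,p/\kappa .
\end{equation}

Let $\mathcal N$ be the span of the eigenvectors of $G$ with eigenvalues below $\kappa'$. By (A3), $\dim\mathcal N\le\eps'p$ for large $p$, where $\eps'\to0$ as $\kappa'\to0$. By Sauer's lemma, the sets $\{k:|v_k|>\eps\}$, $v\in\mathcal N$, form a deterministic family of size at most $\exp(C\eps'\log(1/\eps')p)$. Choose $\kappa'$, depending on $\eps$ and $\eta_1$, so small that Lemma \ref{lem:smooth}(ii) applies to the test functions $\sum_{k\in S}\iota(b_k)$ with error $\pi_0\eps p$. We apply it at each point of $\Lambda_{\eta_1}$. Together with Lemma \ref{lem:inactive}, it shows that w.h.p.
\begin{equation}\label{eq:hit}
\sum_{k\in S}\iota_k\ge\pi_0(|S|-2\eps p)\qquad\text{for every $S$ in the family.}
\end{equation}
Let $h'$ be the projection of $h$ on $\mathcal N$, so that $\|h-h'\|_1\le\sqrt{m/\kappa'}\,\|h\|_G$, and let $S=\{k:|h'_k|>\eps\}$. Then
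\[
\eps\sum_{k\in S}\iota_k\le\sum_k\iota_k|h_k|+\|h-h'\|_1,\qquad p\,\delta_1(h)\le|S|+\eps m+\|h-h'\|_1 .
\]
With \eqref{eq:small} and \eqref{eq:hit}, this gives w.h.p.
\[
\delta_1(h)\le4\eps+\frac{O_P(1)\sqrt{\eta_1}}{\kappa\pi_0\eps}+C(\eps,\kappa')\frac{\|h\|_G}{\sqrt p}.
\]
Let $p\to\infty$, then $\eta\to0$ using Lemma \ref{lem:row}, then $\eta_1\to0$, and finally $\eps\to0$. This proves \eqref{eq:goal}.

The same argument applies in the fixed-design model, along any deterministic sequence of $\lambda\in\Lambda$. Let $c^f_\eta$ minimize $J_R$ for the smoothed penalty at the grid point nearest to $\lambda$. The last part of Lemma \ref{lem:near} gives both the Bregman bounds and the bound on $\|h\|_G$, and Lemma \ref{lem:smooth}(ii) gives \eqref{eq:hit}. Hence
\begin{equation}\label{eq:goalf}
\lim_{\eta\to0}\limsup_{p\to\infty}\sup_{\lambda\in\Lambda}\E\,\delta_1\big(b^f(\lambda)-c^f_\eta\big)=0 .
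\end{equation}
If $\sum_jf_j$ is a test function, the theorem follows from \eqref{eq:goal}, \eqref{eq:goalf} and Lemma \ref{lem:smooth}(i) at the finitely many points of $\Lambda_\eta$. General $f_j$ can be approximated uniformly on a large square by bounded functions of this kind. The pairs outside the square are controlled by $\|\hb\|_1=O_P(p)$ and $\E\|b^f\|_1\le Cp$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Take $f_j(u,v)$ to be a Lipschitz function of $|u|-|v|$, times the indicator of $j\in\mathcal S$ or of $j\notin\mathcal S$. Theorem \ref{thm:main} shows that the empirical laws of the null and nonnull $W_j$ converge weakly in probability to $\nu_0$ and $\nu_1$. If $\nu$ has no atoms, the proportions of $W_j$ in $[t,\infty)$ and in $(-\infty,-t]$ converge uniformly over $t>0$.

Now suppose that the Lasso solution is unique. Condition on everything except the component of $\xi$ along the $k$th column $A_{\cdot k}$, and move $Y$ to $Y+tA_{\cdot k}$. By the optimality conditions, on each of the half-lines $\{\hb_k>0\}$ and $\{\hb_k<0\}$ the coefficient $\hb_k$ moves at unit speed and the other coefficients stay fixed. The position on the line has density at most $\|A_{\cdot k}\|/\sigma_0$. Taking $k=j$ and $k=p+j$ gives $\P(W_j\in I\setminus\{0\})\le C|I|$ for every interval $I$. So $\nu$ has no atoms away from zero, and $\E\#\{j:0<|W_j|\le t\}\le Ctp$. The convergence is again uniform over $t>0$.

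The three limits follow. Under the condition on $t^*$, for every $\eps>0$ the selected set w.h.p.\ lies between $\{j:W_j\ge t^*+\eps\}$ and $\{j:W_j\ge t^*-\eps\}$. This proves the last claim.
\end{proof}

\subsection{Proofs for Section \ref{sec:which}}\label{app:which}

\begin{proof}[Proof of Proposition \ref{prop:sampler}]
Since $G$ is well conditioned, we may check the conditions on $a$ in place of $z$. Then (A1) follows because $\tx$ has the law of $x$, and \eqref{eq:lln} is a special case of (A2).

Assume \eqref{eq:lln}, and put $U=(x+\tx)/2$ and $V=(x-\tx)/2$. The law of $(U,V)$ is invariant under sign changes of the coordinates of $V$. Let $V'_j=V_j1\{|V_j|\le K\}$, so that $\E\|V-V'\|^2/p\to0$ as $K\to\infty$, uniformly in $p$. Averaging over signs gives, for symmetric or general $M$ with $\|M\|_{\rm op}\le1$,
\[
\E(U^\top MV')^2\le K^2\E\|U\|^2,\qquad\E\Big(\sum_{j\ne k}M_{jk}V_j'V_k'\Big)^2\le2K^4p .
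\]
So $U^\top MV$ and $V^\top MV-\sum_jM_{jj}V_j^2$ are $o(p)$ in $L^1$. Since $4V_j^2=x_j^2+\tx_j^2-2x_j\tx_j$, the hypotheses show that $V^\top MV$ is within $o(p)$ of its mean in $L^1$. The same then holds for $U^\top MU=x^\top Mx-V^\top MV-U^\top(M+M^\top)V$. Every quadratic form in $a$ is a sum of forms of these three types.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Put $\ell=2\lambda$, $H=(A^\top A+\ell I)^{-1}$ and $d(\ell)=\E\tr(A^\top AH)/n$. Given $A$, the entries of $\hb=HA^\top\xi$ are centered Gaussians with bounded variance. By the hypothesis, and by Theorem \ref{thm:main} for Gaussian $z$, the quantity $\E\|\hb\|^2/n=-\sigma_0^2d'(\ell)$ differs by $o(1)$ from its Gaussian counterpart. Since $0\le-d'(\ell)\le C/\ell^2$, integration gives
\begin{equation}\label{eq:df}
d(\ell)-d^{\rm Gauss}(\ell)\to0\qquad\text{for every }\ell>0 .
\end{equation}
Let $H_1$ be $H$ computed without the first row, and put $y=A_1^\top H_1A_1$. The Sherman--Morrison formula gives $d(\ell)=\E[y/(1+y)]$. As $G$ is a projection, $\ell\tr(GH)=\tr G-\tr(A^\top AH)$. The last trace changes by at most $1$ when a row is deleted or replaced. By the bounded differences inequality, $\E[y\mid H_1]=\tr(GH_1)/n$ is within $o(1)$, in $L^1$, of
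\[
\bar\chi=\frac{\tr G/n-d(\ell)}\ell .
\]
In the Gaussian case $y$ itself concentrates, so $d(\ell)=\bar\chi/(1+\bar\chi)+o(1)$. By \eqref{eq:df} this relation also holds for $z$. Therefore
\[
\E\frac{(y-\bar\chi)^2}{(1+y)(1+\bar\chi)^2}=\frac{\bar\chi}{1+\bar\chi}+\frac{\E y-\bar\chi}{(1+\bar\chi)^2}-\E\frac y{1+y}\to0,
\]
which implies $\E|y-\bar\chi|\to0$. The variable $\|A_1\|^2-\ell y$ is nonnegative, with mean at most $C/\ell$. Letting $\ell\to\infty$ gives $\E|z^\top Gz-\tr G|=o(p)$ for every sequence of projections, and hence uniformly over projections. Every matrix $0\preceq M\preceq I$ is an average of projections, so (A2) follows.
\end{proof}

The derivation of \eqref{eq:df} did not use that $G$ is a projection. In Remark \ref{rem:fail}, the rows with $\tx=x$ span at most $p$ dimensions, and the expected number of other rows is $n/4\sim3p/4$. So $\limsup_pd(\ell)\le7/12$ for every $\ell$. For Gaussian rows with the same $G$, the smallest eigenvalue of $A^\top A$ is w.h.p.\ bounded away from zero, so $\liminf_pd^{\rm Gauss}(\ell)\to2/3$ as $\ell\to0$. Thus \eqref{eq:df} fails, which proves the remark.

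\end{document}
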